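\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\de}{\partial}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sy}{\mathsf{y}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the negative $r$-spin Witten conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
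\subjclass[2020]{Primary 14H10, 14H70; Secondary 37K20}

\begin{document}

\begin{abstract}
Chidambaram, Garcia-Failde and Giacchetto characterised the descendant potential of the Theta class $\Theta^r$ by $\mathcal{W}$-constraints. We give a short proof of their theorem for every $r\ge 2$ by comparing two deformations of the $r$-Bessel spectral curve. The logarithmic deformation computes Chiodo's classes. On the polynomial deformation, the $\mathcal{W}$-constraints follow from locating the poles of a rational function. An application of the residue theorem shows that the two deformations have the same limit. The same residue identity identifies the potential with the $r$-Br\'ezin--Gross--Witten tau function, which for $r=2$ is Norbury's conjecture.
\end{abstract}

\maketitle
\tableofcontents

%-------------------------------------------%
\section{Introduction and results}
%-------------------------------------------%

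The Witten--Kontsevich theorem \cite{Wit91,Kon92} and its $r$-spin extension \cite{FSZ10} describe a generating series of intersection numbers in two ways: as the solution of a system of $\mathcal{W}$-constraints, and as a tau function of the $r$-KdV hierarchy. Norbury \cite{Nor23} conjectured a companion statement involving the Br\'ezin--Gross--Witten (BGW) tau function. Chidambaram, Garcia-Failde and Giacchetto \cite{CGG} extended his class to all $r$, proved the corresponding $\mathcal{W}$-constraints, and deduced his conjecture. The purpose of this paper is to prove their theorem with much less machinery.

\subsection*{The Theta class}

Fix $r\ge2$. Let $2g-2+n>0$, let $0\le a_1,\dots,a_n\le r-1$, and write $|a|=\sum_i a_i$. If $r$ divides $2g-2+n+|a|$, there is a compact moduli space of twisted curves $(C,x_1,\dots,x_n)$ with a line bundle $L$ such that
\[
	L^{\otimes r}\cong\omega_{\log}^{-1}\Bigl(-\sum_i a_ix_i\Bigr).
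\]
Denote its forgetful map to $\Mbar_{g,n}$ by $f$. As $L$ has negative degree on every component of $C$, the spaces $H^1(C,L)$ form a vector bundle $\mathcal{V}_{g;a}$ of rank
\[
	D=g-1+\frac{2g-2+n+|a|}{r}\,.
\]
For $1\le a_i\le r-1$, the \emph{Theta class} is
\begin{equation}\label{eq:Theta}
	\Theta^r_{g,n}(a)\coloneqq(-1)^n\,r^{1-g+D}f_*c_D(\mathcal{V}_{g;a})\,.
\end{equation}
When the divisibility condition fails, all these classes are set to zero. With $(rk+a)!^{(r)}=\prod_{j=0}^k(rj+a)$, the \emph{descendant potential} is
\[
	Z^{\Theta^r}\coloneqq\exp\Biggl(\sum_{\substack{g\ge0,\ n\ge1\\2g-2+n>0}}\frac{\hbar^{g-1}}{n!}
	\sum_{\substack{1\le a_i\le r-1\\k_i\ge0}}\int_{\Mbar_{g,n}}\Theta^r_{g,n}(a)\prod_{i=1}^n\psi_i^{k_i}\,(rk_i+a_i)!^{(r)}\,t_{rk_i+a_i}\Biggr).
\]
Throughout, we put $h=\hbar^{1/2}$ and $t_m=hT_m$, so that $Z^{\Theta^r}\in1+h\,\C[[h,T]]$.

\subsection*{\texorpdfstring{$\mathcal{W}$}{W}-constraints and integrability}

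Let $H^i_k$ be the dilaton-shifted modes of the algebra $\mathcal{W}^{-r+1}(\mathfrak{gl}_r)$, recalled in \eqref{eq:H}. The main result is \cite[theorem~E]{CGG}.

\begin{introthm}[$\mathcal{W}$-constraints]\label{thm:W}
For every $r\ge2$, we have
\[
	H^i_k\,Z^{\Theta^r}=0\qquad\text{for } i=1,\dots,r\text{ and }k\ge2-i\,.
\]
No other series in $\C[[h,T]]$ that equals $1$ at $T=0$ satisfies these equations.
\end{introthm}

The method also gives the integrable form of the statement. This was proved for $r=2,3$ and conjectured in general in \cite{CGG}; the general case was completed in \cite{ABDKS23}.

\begin{introthm}[$r$-KdV integrability]\label{thm:BGW}
For every $r\ge2$, the potential $Z^{\Theta^r}$ is the $r$-BGW tau function of the $r$-KdV hierarchy. In particular, Norbury's conjecture holds.
\end{introthm}

We know of two earlier proofs of theorem~\ref{thm:W}. The original one deforms $\Theta^r$ to a semisimple cohomological field theory and applies Teleman's classification. It then matches the result with a spectral curve through identities for hyper-Airy functions, passes to the Bouchard--Eynard recursion by a limit theorem, and invokes the theory of higher Airy structures \cite{BBCCN24}. The second, due to Bouchard, Chidambaram, Giacchetto and Shadrin \cite{BCGS25}, is more direct and covers a larger family of classes. It starts from Chiodo's formula, as we do. It then uses generalised topological recursion and $x$--$y$ duality to obtain closed formulae and KP integrability, and derives the constraints from the resulting determinantal formulae.

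\subsection*{Two deformations of one curve}

To a monic polynomial $P$ of degree $r$ with simple roots, we attach the spectral curve $\mathcal{S}_P$ on $\mathbb{P}^1$ given by
\begin{equation}\label{eq:curve}
	dx=P(z)\,\frac{dz}{z}\,,\qquad y=-\frac1z\,,\qquad \omega_{0,2}=\frac{dz_1dz_2}{(z_1-z_2)^2}\,.
\end{equation}
Let $Z_P$ be the partition function obtained by expanding its Eynard--Orantin correlators at $z=\infty$.

\begin{introthm}[Polynomiality]\label{thm:poly}
Every coefficient of $Z_P$ is a polynomial in the coefficients of $P$.
\end{introthm}

Thus $Z_P$ is defined for all monic $P$ of degree $r$, and we may approach $P=z^r$ from two directions. Along $P=z^r-\lambda$ the correlators compute the total Chern class of $\mathcal{V}_{g;a}$, which gives $Z_{z^r}=Z^{\Theta^r}$. Along $P=z^r-\epsilon z$ the function $x$ is a polynomial. The elementary symmetric combinations of the correlators over its $r$ sheets are then rational in $x$, and their only finite pole is a simple one at $x=0$. At $\epsilon=0$, this says that $H^i_kZ_{z^r}=0$.

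The saving comes from asking each deformation for only one thing. We never interpret the polynomial curve geometrically, which is the hard part of \cite{CGG}, and we never solve the recursion on the logarithmic curve, as is done in \cite{BCGS25}. For theorem~\ref{thm:W} we quote only Chiodo's formula, the Eynard--DOSS formula, and the basic properties of topological recursion at simple ramification points. All of these predate the Theta class. The tautological relations of \cite{CGG} are a separate result, which we neither use nor reprove.

Several ingredients are borrowed. The logarithmic curve was related to Chiodo's classes in \cite{LPSZ17,Gia21}, and its limit was considered in \cite{BBCKS23,BCGS25}. The polynomial curve is the one of \cite{CGG}, and the use of symmetric functions of the sheets goes back to \cite{BE13,BM13}. The identity behind theorem~\ref{thm:poly} is an instance of the generalised topological recursion of \cite{ABDKS24}, where its good behaviour in families is also emphasised. It rests on higher loop equations (cf.~\cite{DKPS19,ABDKS24}), for which we give a short direct proof in the spirit of \cite{BM13}. Finally, Genlik and Janda \cite{GJ26} use both parameters $\lambda$ and $\epsilon$ to compare tautological relations, through a graph-by-graph limit of Givental--Teleman formulae. Our contribution is the observation that comparing the two deformations through theorem~\ref{thm:poly} is enough, together with a self-contained implementation.

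\subsection*{Outline of the paper}
\begin{itemize}
	\item Section~\ref{sec:TR} studies the curves $\mathcal{S}_P$ and proves theorem~\ref{thm:poly}.
	\item Section~\ref{sec:Theta} uses the logarithmic deformation to show that $Z_{z^r}=Z^{\Theta^r}$.
	\item Section~\ref{sec:W} uses the polynomial deformation to prove theorem~\ref{thm:W}, and then deduces theorem~\ref{thm:BGW}.
\end{itemize}

%-------------------------------------------%
\section{Topological recursion and the family of spectral curves}\label{sec:TR}
%-------------------------------------------%

In this section, we replace the topological recursion on $\mathcal{S}_P$ by a recursion that takes place at $z=\infty$ and does not refer to the roots of $P$. Statements about series in $h$ and $T$ are always meant coefficient by coefficient.

\subsection{Loop equations}

Let $P$ be monic of degree $r$ with simple roots. The ramification points of $\mathcal{S}_P$ are the non-zero roots $\alpha$ of $P$. The function $x$ is only needed locally, and we write $z\mapsto\bar z$ for its deck involution near $\alpha$. We also write
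\[
	\de_x=v(z)\,\de_z\,,\qquad v(z)\coloneqq z/P(z)\,.
\]
Set $\omega_{0,1}=y\,dx$. For $I=\{1,\dots,n\}$, put
\[
	\mathcal{Q}_{g,n}(z;z_I)\coloneqq\omega_{g-1,n+2}(z,\bar z,z_I)
	+\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}\omega_{g_1,1+|I_1|}(z,z_{I_1})\,\omega_{g_2,1+|I_2|}(\bar z,z_{I_2})\,,
\]
and let $\mathcal{Q}'_{g,n}$ be the same expression without the terms containing $\omega_{0,1}$. The stable correlators are defined by the recursion of \cite{EO07}:
\begin{equation}\label{eq:TR}
	\omega_{g,n+1}(z_0,z_I)=\sum_\alpha\Res_{z=\alpha}\frac{\frac12\int_{\bar z}^z\omega_{0,2}(z_0,\cdot)}{(y(z)-y(\bar z))\,dx(z)}\,\mathcal{Q}'_{g,n}(z;z_I)\,.
\end{equation}

\begin{proposition}[\cite{EO07,BEO15,BS17}]\label{prop:basic}
The following holds.
\begin{enumerate}
	\item For $2g-2+n>0$, the correlator $\omega_{g,n}$ is symmetric. It is a finite linear combination of products $\prod_i dz_i/(z_i-\alpha_i)^{k_i}$, where the $\alpha_i$ are ramification points and $k_i\ge2$.
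	\item \textup{(Linear and quadratic loop equations.)} For all $g,n\ge0$, the expressions
	\[
		\frac{\omega_{g,n+1}(z,z_I)+\omega_{g,n+1}(\bar z,z_I)}{dx(z)}\qquad\text{and}\qquad\frac{\mathcal{Q}_{g,n}(z;z_I)}{dx(z)^2}
	\]
	have no pole along $z=\alpha$.
\end{enumerate}
\end{proposition}

Expand the stable correlators at infinity as $\omega_{g,n}=\sum_{m_i\ge1}F_{g,n}[m_1,\dots,m_n]\prod_i z_i^{-m_i-1}dz_i$, and set
\[
	Z_P\coloneqq\exp\Biggl(\sum_{\substack{g\ge0,\ n\ge1\\2g-2+n>0}}\frac{h^{2g-2+n}}{n!}\sum_{m_i\ge1}F_{g,n}[m_1,\dots,m_n]\,T_{m_1}\cdots T_{m_n}\Biggr).
\]
With $\nabla(z)\coloneqq h\,v(z)\sum_{m\ge1}z^{-m-1}\de/\de T_m$, define for $k\ge1$
\begin{equation}\label{eq:Wk}
	W_k(z_1,\dots,z_k)\coloneqq\nabla(z_1)\cdots\nabla(z_k)\log Z_P
	+\delta_{k,1}\Bigl(y(z_1)+h\,v(z_1)\sum_{m\ge1}mT_mz_1^{m-1}\Bigr)
	+\delta_{k,2}\,\frac{h^2v(z_1)v(z_2)}{(z_1-z_2)^2}\,.
\end{equation}
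In other words, $W_k\,dx_1\cdots dx_k$ is the generating series of all the $\omega_{g,n}$ with $n\ge k$, stable or not, in which the last $n-k$ arguments are expanded at infinity and paired with the times. Here $\omega_{g,n}$ carries the weight $h^{(2g-2+n)+k}$. In particular, the coefficients of $W_k$ are rational functions. Their disconnected versions are
\begin{equation}\label{eq:disc}
	\bigl\langle\cJ(z_1)\cdots\cJ(z_k)\bigr\rangle\coloneqq\sum_{\pi}\prod_{I\in\pi}W_{|I|}(z_I)\,,
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,k\}$. These have poles only where two arguments collide, or where an argument is $0$, $\infty$ or a ramification point. In this notation, the loop equations imply that
\begin{equation}\label{eq:loop}
	\Bigl\langle\bigl(\cJ(z)+\cJ(\bar z)\bigr)\prod_j\cJ(w_j)\Bigr\rangle
	\quad\text{and}\quad
	\Bigl\langle\cJ(z)\cJ(\bar z)\prod_j\cJ(w_j)\Bigr\rangle
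	\quad\text{have no pole along }z=\alpha\,,
\end{equation}
for any number of further points $w_j$.

\subsection{Higher loop equations}

Fix a ramification point $\alpha$. Let $\mathcal{A}$ be the polynomial algebra in the symbols $J^{(k)},\bar J^{(k)}$ for $k\ge0$, with the derivation $\de$ that raises $k$ by one. We write $J=J^{(0)}$ and $\bar J=\bar J^{(0)}$.

A monomial $A\in\mathcal{A}$ defines an insertion $A(x)$ in \eqref{eq:disc}, where $x=x(z)$. Each factor $J^{(k)}$ stands for $(h\de_x)^k\cJ(z)$, and each factor $\bar J^{(k)}$ for $(h\de_x)^k\cJ(\bar z)$. The insertion is \emph{normally ordered}: if a block of $\pi$ consists of exactly two factors of $A$ on the same sheet, we replace $W_2$ by
\[
	\widetilde W_2\coloneqq W_2-\frac{h^2}{(x_1-x_2)^2}\,,
\]
which has no pole on the diagonal. We extend this definition by linearity, and put $\widetilde W_k\coloneqq W_k$ for $k\neq2$.

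\begin{definition}
An element $A\in\mathcal{A}$ is \emph{regular} if it is invariant under $J\leftrightarrow\bar J$ and none of the functions $\langle A(x)\prod_j\cJ(w_j)\rangle$ has a pole along $x=x(\alpha)$.
\end{definition}

Regular elements form a vector space preserved by $\de$. By \eqref{eq:loop}, it contains
\[
	L\coloneqq J+\bar J\qquad\text{and}\qquad Q\coloneqq J\bar J\,.
\]
A product $A(x')B(x)$ of two insertions, each normally ordered separately, has a Laurent expansion in $\delta=(x'-x)/h$ with coefficients in $\mathcal{A}$. To compute it, write $W_2=\widetilde W_2+\delta^{-2}$ in the blocks that join a factor of $A$ to a factor of $B$ on the same sheet. The result is Wick's rule. Each factor $J(x')$ is either expanded as $e^{\delta\de}J$ or contracted with one factor $J^{(k)}$ of $B$, with weight $(k+1)!\,\delta^{-k-2}$. The same holds for $\bar J$.

\begin{lemma}\label{lem:closure}
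If $A\in\{L,Q\}$ and $B$ is regular, then every coefficient of the expansion of $A(x')B(x)$ is regular.
\end{lemma}

\begin{proof}
Fix generic points $w_j$. The function $G=\langle A(x')B(x)\prod_j\cJ(w_j)\rangle$ is invariant under both deck involutions, so it is meromorphic in $(x',x)$ near $(x(\alpha),x(\alpha))$. Its possible polar divisors are $x=x(\alpha)$, $x'=x(\alpha)$ and $x'=x$.

The first does not occur, because $A(x')$ consists of ordinary insertions of $\cJ$ and $B$ is regular. For the second, place the factors of $B$ at distinct points. The normally ordered product is then a linear combination, with coefficients independent of $x'$, of derivatives of ordinary insertions. By \eqref{eq:loop} it gives no pole along $x'=x(\alpha)$, and this persists when we restrict to the diagonal, along which it is regular.

Hence each coefficient of $G$ in $h$ and $T$ becomes holomorphic after multiplication by a power of $x'-x$. Its Laurent coefficients in $x'-x$ are therefore holomorphic at $x=x(\alpha)$.
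\end{proof}

We use two special cases. For $j\ge0$, the coefficient of $\delta^j$ in $L(x')B(x)$ is $(\de^jL)B/j!$, so multiplication by $\de^jL$ preserves regularity. The coefficient of $\delta^0$ in $Q(x')B(x)$ will be denoted by $Q\circ B$. Now consider the series
\[
	Y(u)\coloneqq\exp\Biggl(\sum_{k\ge0}\frac{u^{k+1}}{(k+1)!}J^{(k)}\Biggr),
\]
which stands for $\exp\bigl(h^{-1}\int_x^{x+hu}\cJ\,dx\bigr)$. Define $\bar Y(u)$ in the same way using $\bar J$.

\begin{lemma}\label{lem:higher}
All coefficients of $U\coloneqq Y+\bar Y=\sum_{m\ge0}U_mu^m$ are regular.
\end{lemma}

\begin{proof}
The contraction of $J(x')$ with $Y$ is $\sum_{k\ge0}u^{k+1}\delta^{-k-2}\,Y$, while $\bar J(x')$ has no contraction with $Y$. Thus
\[
	Q\circ Y=\bigl(J\bar J+\Delta\bar J\bigr)Y\,,
	\qquad\text{where}\quad
	\Delta\coloneqq\sum_{k\ge0}\frac{u^{k+1}\de^{k+2}}{(k+2)!}=\frac{e^{u\de}-1}{u}-\de\,.
\]
Put $\mathcal{D}=\de_u-\de$. From $\de_uY=(e^{u\de}J)Y$ and $\de Y=(e^{u\de}J-J)Y$, we get $\mathcal{D}Y=JY$ and $\mathcal{D}^2Y=(J^2-\de J)Y$. Hence $(J^2+\Delta J)Y=(\mathcal{D}^2+u^{-1}\de)Y$. Substituting $\bar J=L-J$ in the formula for $Q\circ Y$, and adding the analogous identity for $\bar Y$, we obtain
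\begin{equation}\label{eq:BPZ}
	(\mathcal{D}^2+u^{-1}\de)\,U=L\,\mathcal{D}U+(\Delta L)\,U-Q\circ U\,.
\end{equation}
The coefficient of $u^m$ in \eqref{eq:BPZ} expresses $(m+2)(m+1)U_{m+2}$ in terms of $U_0,\dots,U_{m+1}$, using only $\de$, multiplication by the $\de^jL$, and $Q\circ$. These operations preserve regularity. Since $U_0=2$ and $U_1=L$, the claim follows by induction.
\end{proof}

Equation \eqref{eq:BPZ} is a form of the level-two null vector equation of \cite{BPZ84}. That $L$ and $Q$ generate the $U_m$ also reflects the rank two case of \cite{FKRW95}.

\subsection{A recursion at infinity}

The function $\langle Y(u)\rangle$ involves a single sheet, so it is defined globally in $z$. The exponential formula applied to \eqref{eq:disc} gives
\begin{equation}\label{eq:Y}
	\langle Y(u)\rangle=\exp\Biggl(\sum_{k\ge1}\frac{1}{k!\,h^k}\int_x^{x+hu}\!\!\!\cdots\int_x^{x+hu}\widetilde W_k\,dx_1\cdots dx_k\Biggr)
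	\eqqcolon e^{uy}\Bigl(1+\sum_{k\ge1}u^kp_k(z)\Bigr),
\end{equation}
where the integrals are expanded by Taylor's formula. The exponent is $uy+O(h)$, and it is polynomial in $u$ at each order in $h$. Therefore only finitely many $p_k$ contribute to a given order in $h$. We have $p_1=W_1-y$.

We record how $\omega_{0,2}$ enters \eqref{eq:Y}. Its contribution to $\widetilde W_2$ is $h^2$ times
\begin{equation}\label{eq:Breg}
	\de_{x_1}\de_{x_2}\log\frac{z_1-z_2}{x_1-x_2}\,.
\end{equation}
On the diagonal, this function and its derivatives are polynomials in the ratios $\de_x^jz/\de_xz=\de_z(v\de_z)^{j-2}v$ with $j\ge2$. They are thus universal polynomials in $v$ and its $z$-derivatives. It follows that the coefficients of $p_k$ are rational in $z$, with poles only at $0$, $\infty$ and the ramification points.

\begin{proposition}\label{prop:rec}
For every $m\ge1$, we have
\begin{equation}\label{eq:rec}
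	h\,\frac{\de\log Z_P}{\de T_m}=-[z^{-1}]\sum_{k\ge2}\frac{(m+k-2)!}{(m-1)!}\,z^{m+k-2}P(z)\,p_k(z)\,,
\end{equation}
where $[z^{-1}]$ denotes the coefficient of $z^{-1}$ in the expansion at infinity.
\end{proposition}

\begin{proof}
By lemma~\ref{lem:higher}, $\Res_{z=\alpha}\langle Y(u)\rangle\,dx=\Res_{x=x(\alpha)}\langle U\rangle\,dx=0$. We discard the holomorphic term $e^{uy}dx$, divide by $u$, and extract the coefficients of the powers of $u$. This gives
\begin{equation}\label{eq:phi}
	\Res_{z=\alpha}\sum_{k\ge1}\varphi^{(k-1)}(y)\,p_k\,dx=0
\end{equation}
for every polynomial $\varphi$. Each coefficient of \eqref{eq:phi} depends only on a finite jet of $\varphi$ at $y(\alpha)$, so we may also take $\varphi=(-y)^{-m}=z^m$. As $d/dy=z^2\de_z$, the rational form
\[
	\Xi_m\coloneqq\sum_{k\ge1}\frac{(m+k-2)!}{(m-1)!}\,z^{m+k-1}p_k\,dx
\]
has no residue at any ramification point.

We claim that $p_k\,dx$ has a pole of order at most $k$ at $z=0$, so that $\Xi_m$ is holomorphic there. Since $v$ is holomorphic at $0$, the only singular terms of the exponent in \eqref{eq:Y}, apart from $uy$, are $u^{j+1}h^j\de_x^jy/(j+1)!$ for $j\ge1$.
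\begin{itemize}
	\item If $P(0)=0$, then $dx$ is holomorphic at $0$ and $\de_x^jy$ has a pole of order $j+1$. So $p_k$ has a pole of order at most $k$.
	\item If $P(0)\ne0$, then $dx$ has a simple pole. As $v(0)=0$, so does each $\de_x^jy$. So $p_k$ has a pole of order at most $\lfloor k/2\rfloor\le k-1$.
\end{itemize}
This proves the claim. By the residue theorem, $\Xi_m$ has no residue at infinity either. By \eqref{eq:Wk}, the coefficient of $dz/z$ in its term $k=1$ is $h\,\de\log Z_P/\de T_m$, which gives \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:poly}]
Let $R$ be the ring of polynomials in the coefficients of $P$. We prove that $F_{g,n}[m_1,\dots,m_n]\in R$ by induction on $\chi=2g-2+n$. Take $m=m_1$ in \eqref{eq:rec} and extract the coefficient of $h^{\chi+1}T_{m_2}\cdots T_{m_n}$. On the left we obtain a non-zero constant multiple of $F_{g,n}[m_1,\dots,m_n]$.

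Consider now a correlator $\omega_{g',n'}$ with $2g'-2+n'=\chi'$. It enters the exponent of \eqref{eq:Y} with weight $h^{\chi'+1}$ through the term $uW_1$, and with a higher power of $h$ through every other term. Moreover, all terms of the exponent other than $uy$ are divisible by $h$. Hence, for $k\ge2$, it enters $p_k$ with weight at least $h^{\chi'+2}$. So only correlators with $\chi'<\chi$ appear on the right.

By induction, the expansions at infinity of these correlators have coefficients in $R$. The other ingredients are $P$, powers of $z$, the operator $\de_x=v\de_z$, and the diagonal values of \eqref{eq:Breg} and its derivatives. All of them are defined over $R$, because $P$ is monic and so $v\in R((z^{-1}))$.
\end{proof}

From now on we define $Z_P$, and the expansions at infinity of $W_k$ and $p_k$, for every monic $P$ of degree $r$ by evaluating these polynomials. Equation \eqref{eq:rec} remains valid.

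\begin{example}
For $P=z^2$ and $T=0$, the coefficients of $h^2$ in $p_2,p_3,p_4$ are $\frac18z^{-4}$, $-\frac12z^{-5}$ and $\frac18z^{-6}$. Equation \eqref{eq:rec} gives $F_{1,1}[1]=-\bigl(\frac18-1+\frac68\bigr)=\frac18$, which is the known value of $\int_{\Mbar_{1,1}}\Theta^2_{1,1}$.
\end{example}

%-------------------------------------------%
\section{The spectral curve for the Theta class}\label{sec:Theta}
%-------------------------------------------%

In this section, we show that $Z_{z^r}=Z^{\Theta^r}$ using the deformation $P=z^r-\lambda$. The computation is that of \cite{LPSZ17,Gia21}, and the limit is taken as in \cite{BCGS25}. We include both, as they are short and fix all the constants.

\subsection{Two sums over stable graphs}

For $b\in\Z$, define
\[
	\gamma_m(b)\coloneqq-\frac{(-r)^mB_{m+1}(b/r)}{m(m+1)}\,,\qquad G_b(u)\coloneqq\exp\Bigl(\sum_{m\ge1}\gamma_m(b)u^m\Bigr),
\]
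where the $B_m$ are the Bernoulli polynomials. Note that $G_r=G_0$. A \emph{weighting} of a stable graph $\Gamma$ assigns an element of $\{0,\dots,r-1\}$ to each half-edge, subject to three conditions. The $i$-th leg has weight $a_i$. The two weights on an edge sum to $0$ modulo $r$. The weights at a vertex of type $(g',n')$ sum to $-(2g'-2+n')$ modulo $r$.

\begin{theorem}[{\cite{Chi08}, \cite[corollary~4]{JPPZ17}}]\label{thm:Chiodo}
For $0\le a_i\le r-1$, we have
\[
	\sum_{j=0}^Dr^jf_*c_j(\mathcal{V}_{g;a})=\sum_{\Gamma,\ \textup{weightings}}\frac{r^{2g-1-b_1(\Gamma)}}{|\Aut\Gamma|}\,
	\iota_{\Gamma*}\Biggl[\,\prod_{\textup{vertices}}e^{-\sum_m\gamma_m(-1)\kappa_m}\prod_{i=1}^nG_{a_i}(\psi_i)\prod_{\textup{edges}}\frac{1-G_b(\psi)G_{b'}(\psi')}{\psi+\psi'}\Biggr].
\]
Here $\iota_\Gamma\colon\Mbar_\Gamma\to\Mbar_{g,n}$ is the gluing map, $b_1(\Gamma)$ is the first Betti number, and $b,b'$ and $\psi,\psi'$ are the weights and cotangent classes on the two halves of an edge.
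\end{theorem}

For the second formula, choose at each ramification point $\beta$ a coordinate $\zeta_\beta$ with $x=x(\beta)+\zeta_\beta^2/2$. For a form $\eta$ without residue at $\beta$, let $\mathcal{L}_\beta(\eta)$ be the saddle point expansion, as $u\to0^+$, of
\[
	\frac{1}{\sqrt{2\pi u}}\int e^{-(x-x(\beta))/u}\,\eta
\]
along the real $\zeta_\beta$-axis, indented at the origin. Define $d\xi^\alpha$, $\rho^\beta_\alpha$, $C_\beta$ and $s_{\beta,m}$ by
\[
	d\xi^\alpha\coloneqq\frac{\omega_{0,2}(\cdot,\zeta_\alpha)}{d\zeta_\alpha}\Big|_{\zeta_\alpha=0}\,,\qquad
	\rho_\alpha^\beta(u)\coloneqq-u\,\mathcal{L}_\beta(d\xi^\alpha)\,,\qquad
	-\mathcal{L}_\beta(dy)=C_\beta^{-1}\exp\Bigl(-\sum_{m\ge1}s_{\beta,m}u^m\Bigr).
\]
The signs are adapted to \eqref{eq:TR}, for which the curve $x=\zeta^2/2$, $y=-\zeta$ gives the Witten--Kontsevich numbers.

\begin{theorem}[\cite{Eyn14,DOSS14}]\label{thm:DOSS}
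Consider a compact spectral curve such that $dx$ is meromorphic with simple zeros, at which $dy$ is holomorphic and non-zero. Then $\omega_{g,n}$ is the sum, over stable graphs $\Gamma$ with weight $1/|\Aut\Gamma|$ and over all labellings of the vertices by ramification points, of the integral over $\Mbar_\Gamma$ of the product of the following factors:
\begin{itemize}
	\item $C_\beta^{2g'-2+n'}\exp\bigl(\sum_ms_{\beta,m}\kappa_m\bigr)$ for a vertex of type $(g',n')$ labelled $\beta$;
	\item $\sum_{\alpha}\sum_{k\ge0}\rho_\alpha^\beta(\psi_i)\,\psi_i^k\,d(-\de_x)^k\xi^\alpha(z_i)$ for the $i$-th leg, at a vertex labelled $\beta$;
	\item $\bigl(\delta_{\beta,\beta'}-\sum_\alpha\rho_\alpha^\beta(\psi)\rho_\alpha^{\beta'}(\psi')\bigr)/(\psi+\psi')$ for an edge whose ends are labelled $\beta,\beta'$.
\end{itemize}
\end{theorem}

\subsection{The logarithmic deformation}

\begin{proposition}\label{prop:log}
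Let $P=z^r-\lambda$ with $\lambda\neq0$, and set $\xi_{k,a}\coloneqq-(-\de_x)^k\frac{z^{r-a}}{z^r-\lambda}$. Then
\begin{equation}\label{eq:log}
	\omega_{g,n}=(-1)^nr^{1-g}\sum_{\substack{0\le a_i\le r-1\\k_i\ge0}}\ \sum_{j=0}^D\lambda^{D-j}r^j\int_{\Mbar_{g,n}}f_*c_j(\mathcal{V}_{g;a})\prod_{i=1}^n\psi_i^{k_i}\,d\xi_{k_i,a_i}(z_i)\,.
\end{equation}
\end{proposition}

\begin{proof}
The rescaling $(z,\lambda)\mapsto(cz,c^r\lambda)$ multiplies $\omega_{g,n}$ by $c^{-(r-1)(2g-2+n)}$ and $\xi_{k,a}$ by $c^{-rk-a}$. The non-zero terms of \eqref{eq:log} have $j+\sum_ik_i=3g-3+n$, so both sides scale in the same way. We may thus assume $\lambda=1$.

The ramification points are now the $r$-th roots of unity. Near $\beta$, put $z=\beta e^{s/r}$. Then $x-x(\beta)=(e^s-1-s)/r$, and we choose $\zeta_\beta=s/\sqrt r+O(s^2)$. With $N=1/(ru)$, Euler's integral and Stirling's series give
\begin{equation}\label{eq:Stirling}
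	\mathcal{L}_\beta\Bigl(z^b\frac{dz}{z}\Bigr)\sim\frac{\beta^b\,e^NN^{-N-b/r}\,\Gamma(N+b/r)}{r\sqrt{2\pi u}}\sim\frac{\beta^b}{\sqrt r}\,G_b(u)\,.
\end{equation}
Taking $b=-1$, we find $C_\beta=-\beta\sqrt r$ and $s_{\beta,m}=-\gamma_m(-1)$. Next,
\[
	d\xi^\alpha=\frac{\alpha}{\sqrt r}\,\frac{dz}{(z-\alpha)^2}=\frac1{\sqrt r}\sum_{a=0}^{r-1}\alpha^a\,d\xi_{0,a}\,.
\]
Integration by parts gives $-u\,\mathcal{L}_\beta(d\xi_{0,a})=\mathcal{L}_\beta(z^{r-a}dz/z)$. By \eqref{eq:Stirling} and $G_r=G_0$, we conclude that $\rho_\alpha^\beta=\frac1r\sum_{b=0}^{r-1}(\beta/\alpha)^bG_b$. After summing over $\alpha$, the leg and edge factors of theorem~\ref{thm:DOSS} become
\[
	\frac1{\sqrt r}\sum_{a=0}^{r-1}\sum_{k\ge0}\beta^aG_a(\psi)\,\psi^k\,d\xi_{k,a}
	\qquad\text{and}\qquad
	\frac1r\sum_{\substack{0\le b,b'\le r-1\\r\,\mid\,b+b'}}\beta^b(\beta')^{b'}\,\frac{1-G_b(\psi)G_{b'}(\psi')}{\psi+\psi'}\,.
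\]
The sum over the label $\beta$ of a vertex imposes the weighting condition there and contributes a factor $r$. For a graph with $|V|$ vertices and $|E|$ edges, the total numerical factor is
\[
	(-\sqrt r)^{2g-2+n}\,r^{-n/2}\,r^{|V|-|E|}=(-1)^nr^{1-g}\cdot r^{2g-1-b_1(\Gamma)}\,.
\]
Comparison with theorem~\ref{thm:Chiodo} yields \eqref{eq:log}.
\end{proof}

\begin{corollary}\label{cor:limit}
We have $Z_{z^r}=Z^{\Theta^r}$.
\end{corollary}

\begin{proof}
Expand \eqref{eq:log} at infinity and let $\lambda\to0$. Only the terms with $j=D$ survive. The forms $d\xi_{k,0}$ tend to zero, since $\xi_{0,0}$ tends to a constant. For $a\ge1$, the form $d\xi_{k,a}$ tends to $(rk+a)!^{(r)}z^{-rk-a-1}dz$. The claim now follows from \eqref{eq:Theta}.
\end{proof}

%-------------------------------------------%
\section{\texorpdfstring{$\mathcal{W}$}{W}-constraints and integrability}\label{sec:W}
%-------------------------------------------%

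In this section, we approach $P=z^r$ along $P=z^r-\epsilon z$ and read off the constraints. We then interpret \eqref{eq:rec} in the Sato Grassmannian.

\subsection{\texorpdfstring{$\mathcal{W}$}{W}-constraints}

Set $\widetilde J_0=0$ and, for $m>0$,
\[
	\widetilde J_m\coloneqq\hbar\frac{\de}{\de t_m}=h\frac{\de}{\de T_m}\,,\qquad
	\widetilde J_{-m}\coloneqq mt_m-\delta_{m,r-1}=hmT_m-\delta_{m,r-1}\,.
\]
Let $\widetilde J(z)=\sum_{p\in\Z}\widetilde J_pz^{-p}$ and $\theta=e^{2\pi\mathrm{i}/r}$. For $1\le i\le r$, the operators $H^i_k$ are defined by
\begin{equation}\label{eq:H}
	\sum_{k\in\Z}H^i_k\,z^{-rk}\coloneqq\frac1r\sum_{\substack{I\subseteq\Z/r\Z\\|I|=i}}\ \sum_M\ \prod_{\{a,b\}\in M}\frac{\hbar\,\theta^{a+b}}{(\theta^a-\theta^b)^2}\ 
	{:}\!\prod_{c\in I\text{ unmatched}}\!\widetilde J(\theta^cz)\,{:}\,,
\end{equation}
where $M$ runs over the partial matchings of $I$, and normal ordering places derivatives on the right. Collecting the $i!/(2^jj!(i-2j)!)$ matchings with $j$ pairs gives the mode-by-mode formula of \cite{BBCCN24} and \cite[section~5.1]{CGG}. For instance,
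\begin{equation}\label{eq:H12}
	H^1_k=\widetilde J_{rk}\,,\qquad
	H^2_0=-\sum_{m>0}\widetilde J_{-m}\widetilde J_m+r\sum_{k>0}\widetilde J_{-rk}\widetilde J_{rk}-\hbar\,\frac{r^2-1}{24}\,.
\end{equation}

Let $P=z^r-\epsilon z$ with $\epsilon\neq0$, so that $x=z^r/r-\epsilon z$. Denote the preimages of a point $x$ by $z_c$, for $c\in\Z/r\Z$, and set
\[
	E_i(x)\coloneqq\sum_{|I|=i}\Bigl\langle\prod_{c\in I}\cJ(z_c)\Bigr\rangle\,.
\]

\begin{lemma}\label{lem:E}
Every coefficient of $E_i(x)$ lies in $x^{-1}\C[x]$.
\end{lemma}

\begin{proof}
Each coefficient is a symmetric rational function of the $z_c$, hence a rational function of $x$. Its finite poles can only lie at $x=0$ and at the branch points $x(\alpha)=-\frac{r-1}{r}\epsilon\alpha$. These $r$ points are distinct.

Near a branch point, two preimages $z,\bar z$ collide. The others are holomorphic in $x$, distinct, non-zero and unramified. Split the sum according to whether $I$ selects neither, exactly one, or both of $z,\bar z$. The first part is holomorphic, and so are the other two by \eqref{eq:loop}.

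Near $x=0$ all preimages are unramified, and exactly one tends to $z=0$. The only singular factor is $y$ on that sheet. It has a simple pole and occurs at most once in each product.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:W}]
Near infinity, write $x=w^r/r$. Then $z_c=z(\theta^cw)$ for a series $z(w)\in w+\C[\epsilon][[w^{-1}]]$ that equals $w$ at $\epsilon=0$. By theorem~\ref{thm:poly} and \eqref{eq:Wk}, the expansion of $E_i$ in $w^{-1}$ has coefficients polynomial in $\epsilon$. By lemma~\ref{lem:E}, the coefficient of $x^{-l}$ vanishes for all $l\ge2$ when $\epsilon\ne0$. Hence it also vanishes at $\epsilon=0$.

At $\epsilon=0$ we have $z_c=\theta^cw$ and $v=z^{1-r}$, and $Z_P=Z\coloneqq Z^{\Theta^r}$ by corollary~\ref{cor:limit}. In \eqref{eq:disc}, single out the pairs $\{a,b\}$ for which we take the last term of \eqref{eq:Wk}. They form a partial matching of $I$, and each contributes $w^{-2r}\hbar\,\theta^{a+b}/(\theta^a-\theta^b)^2$. By the Leibniz rule, the sum over partitions of the unmatched indices is $Z^{-1}\,{:}\prod_cw^{-r}\widetilde J(\theta^cw){:}\,Z$. Comparing with \eqref{eq:H}, we find
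\[
	E_i\big|_{\epsilon=0}=r\,Z^{-1}\sum_{k\in\Z}(rx)^{-k-i}H^i_kZ\,.
\]
Therefore $H^i_kZ=0$ whenever $k+i\ge2$.

For uniqueness, we expand \eqref{eq:H} in $h$. At $h=0$, the operator $\widetilde J(\theta^cz)$ reduces to $\eta_c=-(\theta^cz)^{r-1}$, and $\prod_c(1+s\eta_c)=1-s^rz^{r(r-1)}$. So only $H^r_{1-r}$ has a term of order zero, and it is not among the constraints. Dividing the product by $1+s\eta_c$ shows that the $(i-1)$-th elementary symmetric function of the $\eta_{c'}$ with $c'\neq c$ is $(-\eta_c)^{i-1}$. It follows that, for $k\ge2-i$,
\[
	H^i_k=h\,\frac{\de}{\de T_p}+O(h^2)\,,\qquad p=r(k+i-1)-(i-1)\,.
\]
Every positive integer $p$ arises in this way. The lowest-order term in $h$ of a difference of two solutions is thus independent of $T$. It vanishes at $T=0$, so the difference is zero.
\end{proof}

\subsection{The \texorpdfstring{$r$}{r}-BGW tau function}

From now on $P=z^r$ and $x=z^r/r$. Following \cite{MMS96,CGG}, define for $i\in\Z$
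\[
	\Phi_i(z)\coloneqq\frac{e^{-S(z)}}{\sqrt{2\pi h}}\int e^{\frac1h\bigl(\frac{w^{1-r}}{r(1-r)}-xw\bigr)}\frac{dw}{w^i}\,,
	\qquad
	S(z)\coloneqq-\frac{z^{r-1}}{(r-1)h}-\frac{r-1}{2}\log z\,,
\]
where the integral is expanded at the saddle point $w=1/z$. Then $z^{1-i}\Phi_i$ is a power series in $hz^{1-r}$ with constant term $1$.

\begin{definition}
The \emph{$r$-BGW tau function} $\tau\in1+h\,\C[[h,T]]$ is the KP tau function of the point $\mathcal{H}=\operatorname{span}\{\Phi_1,\Phi_2,\dots\}$ of the Sato Grassmannian, normalised by $\tau|_{T=0}=1$. We use Sato's sign convention: the Taylor coefficients in $T$ of $e^{\sum_mT_mz^m}\tau(T_m-z^{-m}/m)$ lie in $\mathcal{H}$.
\end{definition}

We recall the standard action of differential operators on tau functions. Let
\[
	X(z,w)\coloneqq\exp\Bigl(\sum_{m\ge1}T_m(z^m-w^m)\Bigr)\exp\Bigl(-\sum_{m\ge1}\frac{z^{-m}-w^{-m}}{m}\frac{\de}{\de T_m}\Bigr).
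\]
For an operator $A\in\C[z^{\pm1}][\de_z][[h]]$ acting on the variable $z$, put
\[
	\widehat A\coloneqq[z^{-1}]\Bigl(A\,\frac{X(z,w)-1}{z-w}\Bigr)\Big|_{w=z}\,.
\]
For example, $\widehat 1=0$, $\widehat{z^m}=\de/\de T_m$ for $m>0$, and $\widehat{z\de_z}=\sum_mmT_m\,\de/\de T_m$. Below, scalars are elements of $\C[[h]]$, and all statements can be read modulo each power of $h$.

\begin{proposition}[\cite{KS91,ASvM95,Ale15}]\label{prop:KS}
For all such operators $A$ and $B$, the operator $[\widehat A,\widehat B]+\widehat{[A,B]}$ is a scalar. If $A\mathcal{H}\subseteq\mathcal{H}$, then $\tau$ is an eigenvector of $\widehat A$.
\end{proposition}

We use the following operators (cf.~\cite{MMS96,AD22} for the Kac--Schwarz operators of this model):
\[
	\sy\coloneqq e^{-S}\,h\de_x\,e^S=-z^{-1}+O(h)\,,\qquad
	\sa\coloneqq(-\sy)^{-1}=z+O(h)\,,\qquad
	\sfb\coloneqq x\sy=\frac1r\Bigl(hz\de_z-z^{r-1}-h\,\frac{r-1}{2}\Bigr).
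\]
The inverse is taken as a power series in $h$.

\begin{lemma}\label{lem:eigen}
Both $\tau$ and $Z=Z^{\Theta^r}$ are eigenvectors of $\widehat\sfb$, and of $\widehat{\sa^m}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Differentiating under the integral gives $\sy\Phi_i=-\Phi_{i-1}$. Integrating by parts gives $x\Phi_i=\frac1r\Phi_{i+r}-ih\Phi_{i+1}$. Hence $\sa\Phi_i=\Phi_{i+1}$ and $\sfb\Phi_i=-\frac1r\Phi_{i+r-1}+(i-1)h\Phi_i$. So $\sa$ and $\sfb$ preserve $\mathcal{H}$, which proves the claim for $\tau$.

We have $rh\,\widehat\sfb=\sum_{m>0}\widetilde J_{-m}\widetilde J_m$. By \eqref{eq:H12} and theorem~\ref{thm:W}, $Z$ is an eigenvector of $\widehat\sfb$.

It remains to recognise \eqref{eq:rec} as an eigenvalue equation for $\widehat{\sa^m}$. Define $z_1=z+O(h)$ by $x(z_1)=x(z)+hu$, and insert \eqref{eq:Wk} into \eqref{eq:Y}. The term $y$ contributes the factor $\exp(h^{-1}\int_z^{z_1}y\,dx)$. The term \eqref{eq:Breg} contributes $hu\sqrt{v(z_1)v(z)}/(z_1-z)$. By Taylor's formula, the remaining terms contribute $Z^{-1}X(z_1,z)Z$. Since $S=h^{-1}\int y\,dx+\frac12\log v$, we get
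\begin{equation}\label{eq:vertex}
	\frac{\langle Y(u)\rangle}{v(z)}=hu\,e^{S(z_1)-S(z)}\,\frac{Z^{-1}X(z_1,z)Z}{z_1-z}
	=hu\,Z^{-1}\Bigl(e^{u\sy}\,\frac{X(z,w)-1}{z-w}\Bigr)\Big|_{w=z}Z+\cdots,
\end{equation}
where the dots stand for a series independent of $T$.

Write $e^{u\sy}=e^{uy}\sum_{k\ge0}u^kA_k$, where the $A_k$ are differential operators and the sum is finite at each order in $h$. Put $\varphi(\sy)\coloneqq\sum_k\varphi^{(k)}(y)A_k$. For polynomials $\varphi$ this is the usual substitution, so $\sy\,\varphi(\sy)=(y\varphi)(\sy)$. At each order in $h$ this identity involves only a finite jet of $\varphi$, so it holds for Laurent polynomials too. In particular, $\varphi=(-y)^{-m}$ gives $\varphi(\sy)=\sa^m$.

Now replace $u^ke^{uy}$ in \eqref{eq:vertex} by $\varphi^{(k-1)}(y)$ for $k\ge1$, discard the term $k=0$, and take the coefficient of $z^{-1}$. The left-hand side gives zero, by \eqref{eq:rec}. The right-hand side gives $hZ^{-1}\widehat{\sa^m}Z$ plus a scalar.
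\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:BGW}]
From $[\sy,x]=h$ we get $[\sfb,\sa^m]=mh\,\sa^m$. By proposition~\ref{prop:KS}, there are scalars $c_m$ such that
\[
	\bigl[\,\widehat\sfb,\widehat{\sa^m}\,\bigr]=c_m-mh\,\widehat{\sa^m}\,.
\]
The left-hand side annihilates any common eigenvector of the two operators. By lemma~\ref{lem:eigen}, the eigenvalue of $\widehat{\sa^m}$ is therefore the same for $\tau$ and for $Z^{\Theta^r}$. It is $O(h)$, because $\widehat{\sa^m}=\de/\de T_m+O(h)$ and $\tau=1+O(h)$.

Thus, for every $m\geq1$, the difference $\tau-Z^{\Theta^r}$ is annihilated by an operator of the form $\de/\de T_m+O(h)$. It vanishes at $T=0$, so it is zero, as in the proof of theorem~\ref{thm:W}. Finally, the constraints $H^1_k$ say that this KP tau function does not depend on the times $T_{rk}$. It is therefore a tau function of the $r$-KdV hierarchy.
\end{proof}

\end{document}
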